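# Large equilateral sets in complex projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughston–Salamon and Szöllősi classified, with computer assistance, the equilateral sets of nine points in $\mathbb{CP}^2$. We classify all equilateral sets of at least seven points, with no assumption on the common distance. At the distance of the nine-point sets, we classify those of at least six points. Both thresholds are sharp. In every dimension $d\ge3$, we show that $d^2-d+1$ or more equiangular lines in $\mathbb C^d$ either have squared overlap $1/(d+1)$ or form a flat equiangular tight frame of exactly $d^2-d+1$ vectors. This removes the tightness hypothesis from the Singer–Zauner gap of Fickus, Jasper and Mixon, and describes its boundary case. We also prove a completion theorem for SICs. No proof uses a computer.

## 1. Introduction

A set of $n$ points $[\psi_j]\in\mathbb{CP}^{d-1}$, represented by unit vectors, is *equilateral with overlap* $\kappa\in[0,1)$ if $|\psi_i^*\psi_j|^2=\kappa$ for all $i\ne j$. Equivalently, it is a set of equiangular lines in $\mathbb C^d$. One always has $n\le d^2$. If $n=d^2$, the set is called a *SIC*, and $\kappa=1/(d+1)$.

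The set is an *equiangular tight frame* (ETF) if $\sum_j\psi_j\psi_j^*$ is scalar, which forces $\kappa=\frac{n-d}{d(n-1)}$. Two sets are *congruent* if a unitary map carries one to the other.

For $a=1,2,3$, let $C_a\subset\mathbb{CP}^2$ be the circle of points whose $a$th coordinate vanishes and whose other two coordinates have equal modulus. Three equally spaced points on each of $C_1,C_2,C_3$ form a SIC, called a *midpoint solution*. Singer's difference sets [7] give ETFs with $n=d^2-d+1$ whenever $d-1$ is a prime power. The first two are
$$\Sigma_7=\{[1,t,t^3]:t^7=1\},\qquad \Sigma_{13}=\{[1,t,t^3,t^9]:t^{13}=1\},$$
with overlaps $2/9$ and $3/16$.

### Previous results

* Hughston and Salamon [4, Theorem 5.5] proved that every SIC in $\mathbb{CP}^2$ is congruent to a midpoint solution. Their proof ends with a Gröbner basis computation.
* Szöllősi [8] classified all ETFs in $\mathbb C^3$, also by Gröbner bases. This includes the SICs, uniqueness for $n=7$, and nonexistence for $n=8$. Along the way he obtained a necessary condition on the Gram matrix of six points with overlap $1/4$.
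* Fickus, Jasper and Mixon [3] proved in 2026 that no ETF satisfies $d^2-d+1<n<d^2$. They call this the *Singer–Zauner gap*.

These classification and gap theorems all concern tight frames, where the overlap is determined by $n$ and $d$. We do not assume tightness.

### New results

**Theorem 1.** *Let $S\subset\mathbb{CP}^2$ be equilateral.*

*(a) If $|S|\ge7$, then $S$ is congruent to $\Sigma_7$ or to a subset of a midpoint solution.*

*(b) If $|S|\ge6$ and the overlap is $1/4$, then $S$ is congruent to a subset of a midpoint solution.*

*Part (a) fails for six points, and part (b) fails for five.*

Theorem 1 rests on two results valid in all dimensions $d\ge 3$.

**Theorem 2.** *Let $d\ge3$. Suppose that $n\ge d^2-d+1$ points of $\mathbb{CP}^{d-1}$ are equilateral with overlap $\kappa\neq1/(d+1)$. Then*
$$n=d^2-d+1,\qquad \kappa=\frac{d-1}{d^2},$$
*and the points form an ETF. This ETF is flat: in a suitable orthonormal basis,*
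$$\psi_j=d^{-1/2}\big(z_1(j),\dots,z_d(j)\big),\qquad |z_a(j)|=1.$$
*Moreover, the functions $1$ and $z_a\bar z_b$ $(a\ne b)$ form an orthonormal basis for the functions on $\{1,\dots,n\}$, with respect to the uniform probability measure.*

An ETF with $n<d^2$ has $\kappa<1/(d+1)$, so Theorem 2 contains the Singer–Zauner gap. It also shows that every ETF with Singer's parameters is flat. Singer's examples show that the bound on $n$ is attained for infinitely many $d$.

**Theorem 3.** *Let $d\ge 3$ and $0\le k<1+\sqrt{d+1}$. Every equilateral set of $d^2-k$ points in $\mathbb{CP}^{d-1}$ with overlap $1/(d+1)$ is contained in a unique SIC.*

If also $k\le d-2$, the hypothesis on the overlap is automatic by Theorem 2. The case $k=1$ with prescribed overlap is elementary (compare [8, §2]). We also obtain an analogue of Theorem 1(a) in the next dimension.

**Theorem 4.** *Every equilateral set of at least $13$ points in $\mathbb{CP}^3$ is congruent to $\Sigma_{13}$ or is contained in a unique SIC. In particular, the ETF of $13$ vectors in $\mathbb C^4$ is unique up to congruence.*

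We do not classify the SICs in $\mathbb{CP}^3$. For $d\ge5$ we do not decide whether Theorem 3 holds for all $k\le d-1$. Nothing here depends on Zauner's conjecture that SICs exist in all dimensions, a proof of which was recently announced (see the discussion in [9]).

**Method.** To an equilateral set of $d^2-k$ points we attach a quadratic form of rank at most $k+1$ on the Hermitian matrices. It satisfies a Hermitian version of the Gauss equation of a flat submanifold. Section 2 proves the required analogue of the theorems of Cartan [2] and Moore [5, 6] on flat bilinear forms. The use of a point of maximal rank in that proof is Moore's idea.

## 2. Flat Hermitian maps

Let $W$ be a finite-dimensional real vector space with a nondegenerate symmetric bilinear form $u\cdot v$. We extend the form complex-bilinearly to $W_{\mathbb C}$.

**Lemma 5.** *Suppose that the form on $W$ has at most one negative eigenvalue. Let $V\ne0$ be a finite-dimensional complex vector space. Let $\beta:V\times V\to W_{\mathbb C}$ be antilinear in the first variable and linear in the second, and assume:*

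* *(F1) $\beta(y,x)=\overline{\beta(x,y)}$, and $\beta(y,y)\ne0$ for $y\ne0$;*
* *(F2) the values of $\beta$ span $W_{\mathbb C}$;*
* *(F3) $\beta(x,y)\cdot\beta(z,w)=\beta(x,w)\cdot\beta(z,y)$ for all $x,y,z,w$.*

*Then $\dim_{\mathbb C}V\le\dim_{\mathbb R}W$. If equality holds, there are a basis $(\varphi_a)$ of $V^*$ and an orthogonal basis $(f_a)$ of $W$ such that*
$$\beta(x,y)=\sum_a\overline{\varphi_a(x)}\,\varphi_a(y)\,f_a .$$

*Proof.* Write $\beta_x=\beta(x,\cdot):V\to W_{\mathbb C}$.

**Step 1: some $\beta_x$ is injective.** Suppose not. On the open set where $\beta_x$ has maximal rank, the kernels form a smooth vector bundle of positive rank. So on some open ball $\Omega\subset V$ there is a smooth, nowhere zero map $y=y(x)$ with $\beta(x,y)=0$.

By (F3), for $x\in\Omega$,
$$\beta(z,y)\cdot\beta(x,w)=0\qquad(z,w\in V).\tag{1}$$
Differentiating $\beta(x,y(x))=0$ in the direction $z$ gives $\beta(z,y)=-\beta(x,D_zy)\in\operatorname{im}\beta_x$. Together with (1), this yields
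$$\beta(z,y)\cdot\beta(w,y)=0\qquad(z,w\in V).\tag{2}$$

Let a prime denote the derivative with respect to $x$ in any fixed real direction. Differentiate (2), keeping $z$ and $w$ fixed. The two resulting terms are equal by (F3), so
$$\beta(z,y)\cdot\beta(w,y')=0\qquad(z,w\in V).\tag{3}$$

Put $\nu=\beta(y,y)\in W\setminus\{0\}$ and $\eta=\beta(y',y)$, so that $\nu'=\eta+\bar\eta$. By (2), $\nu\cdot\nu=\nu\cdot\eta=\eta\cdot\eta=0$. By (3), $\eta\cdot\bar\eta=0$. Hence $\nu$ and $\nu'$ span a totally isotropic subspace of $W$. By the signature hypothesis, such a subspace has dimension at most one. Thus $\nu'\in\mathbb R\nu$ for every direction, and the line $\mathbb R\nu$ is constant on $\Omega$.

By (1) with $z=y$, this fixed line is orthogonal to $\beta(x,w)$ for all $x\in\Omega$ and $w\in V$. Since $\Omega$ spans $V$, this contradicts (F2) and nondegeneracy. So some $\beta_x$ is injective, which proves the inequality.

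**Step 2: the equality case.** Fix $x$ with $\beta_x$ bijective, and put $L_z=\beta_z\beta_x^{-1}\in\operatorname{End}(W_{\mathbb C})$. Condition (F3) says that
$$L_zu\cdot L_wv=L_wu\cdot L_zv\qquad(u,v\in W_{\mathbb C}).$$
Taking $w=x$ shows that each $L_z$ is symmetric for the bilinear form. The same identity then shows that the $L_z$ commute. Let $\mathcal A$ be the commutative complex algebra they generate. It contains $L_x=I$, and all its elements are symmetric.

Put $\varepsilon=\beta(x,x)$. Since $L_z\varepsilon=\beta(z,x)=\overline{\beta_xz}$, the map $z\mapsto L_z\varepsilon$ is a bijection $V\to W_{\mathbb C}$. An element of $\mathcal A$ that kills $\varepsilon$ kills every $L_z\varepsilon$, and so is zero. Therefore $A\mapsto A\varepsilon$ is a linear isomorphism $\mathcal A\to W_{\mathbb C}$, and $z\mapsto L_z$ is an antilinear bijection $V\to\mathcal A$.

Define an antilinear involution $\sigma$ of $\mathcal A$ by $\sigma(A)\varepsilon=\overline{A\varepsilon}$. Then
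$$\beta(z,y)=L_z\beta(x,y)=L_z\,\sigma(L_y)\,\varepsilon.\tag{4}$$
The first part of (F1) becomes $\sigma(A\sigma(A'))=A'\sigma(A)$, so $\sigma$ is multiplicative. The second part becomes
$$A\sigma(A)\ne0\quad\text{for }A\ne0.\tag{5}$$

The nilradical of $\mathcal A$ is nilpotent and $\sigma$-stable. If it were nonzero, a nonzero element of its last nonzero power would violate (5). So $\mathcal A$ is a product of copies of $\mathbb C$. The involution $\sigma$ permutes the minimal idempotents $e_a$, and by (5) it fixes each of them.

The vectors $f_a=e_a\varepsilon$ are therefore real and form a basis of $W$. For $a\ne b$ we have $f_a\cdot f_b=\varepsilon\cdot e_ae_b\varepsilon=0$. Finally, write $L_z=\sum_a\overline{\varphi_a(z)}e_a$ and apply (4). ∎

## 3. The quadratic form of an equilateral set

Let $\psi_1,\dots,\psi_n\in\mathbb C^d$ represent an equilateral set with overlap $\kappa$. Put
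$$P_j=\psi_j\psi_j^*,\qquad F=\sum_jP_j,\qquad \lambda=\frac1{1-\kappa},\qquad k=d^2-n.$$
Let $\mathcal H$ be the real space of Hermitian $d\times d$ matrices. Its complexification is $M_d(\mathbb C)$, with conjugation $X\mapsto X^*$. The matrix $\operatorname{tr}(P_iP_j)=(1-\kappa)\delta_{ij}+\kappa$ is positive definite, so the $P_j$ are linearly independent and $k\ge0$.

Define a symmetric bilinear form on $\mathcal H$ by
$$B(X,Y)=\operatorname{tr}(XY)+\operatorname{tr}X\operatorname{tr}Y-\lambda\sum_j\operatorname{tr}(P_jX)\operatorname{tr}(P_jY).$$
Let $\mathcal R$ be its radical. Give $W=\mathcal H/\mathcal R$ the induced nondegenerate form, and let $\pi:M_d(\mathbb C)\to W_{\mathbb C}$ be the complexified quotient map.

Direct substitution gives
$$B(P_i,Y)=\operatorname{tr}Y-\lambda\kappa\operatorname{tr}(FY),\qquad B(I,Y)=(d+1)\operatorname{tr}Y-\lambda\operatorname{tr}(FY),\tag{6}$$
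and hence
$$B(P_i-\kappa I,Y)=\big(1-(d+1)\kappa\big)\operatorname{tr}Y.\tag{7}$$

By (6), all differences $P_i-P_j$ lie in $\mathcal R$, so $\dim\mathcal R\ge n-1$. On the $k$-dimensional space $\{X:\operatorname{tr}(P_jX)=0\text{ for all }j\}$, the form $B$ is positive definite. Therefore
$$k\le\dim W\le k+1,\quad\text{and $W$ contains a positive definite subspace of dimension }k.\tag{8}$$
In particular, the form on $W$ has at most one negative eigenvalue.

Now set
$$\beta(x,y)=\pi(yx^*)\qquad(x,y\in\mathbb C^d).$$
Then $\beta(y,x)=\overline{\beta(x,y)}$, and (F2) holds. Condition (F3) holds because
$$B(yx^*,wz^*)=(x^*w)(z^*y)+(x^*y)(z^*w)-\lambda\sum_j(x^*\psi_j)(z^*\psi_j)(\psi_j^*y)(\psi_j^*w)\tag{9}$$
is symmetric in $y$ and $w$.

### Proof of Theorem 2

Since $\kappa\ne1/(d+1)$, equation (7) shows that the trace vanishes on $\mathcal R$. Hence $\beta(y,y)\ne0$ for $y\ne0$, and Lemma 5 applies with $V=\mathbb C^d$. It gives $d\le\dim W\le k+1$. By hypothesis $k\le d-1$, so $n=d^2-d+1$ and $\dim W=d$.

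By the equality case of Lemma 5, after rescaling there are linearly independent unit vectors $u_1,\dots,u_d$ and an orthogonal basis $(f_a)$ of $W$ with
$$\pi(X)=\sum_a(u_a^*Xu_a)f_a.\tag{10}$$
The trace vanishes on $\ker\pi$, so $I=\sum_ac_au_au_a^*$ for some scalars $c_a$. Applying this to $u_b$ and using linear independence gives $c_a\,u_a^*u_b=\delta_{ab}$. So all $c_a$ equal $1$, and the $u_a$ are orthonormal.

Use the $u_a$ as the coordinate basis, with matrix units $E_{ab}$. By (10), $\ker\pi$ consists of the matrices with zero diagonal. Since $P_i-P_j\in\mathcal R$, the number $w_a=|u_a^*\psi_j|^2$ does not depend on $j$. For $a\ne b$,
$$0=f_a\cdot f_b=B(E_{aa},E_{bb})=1-\lambda n\,w_aw_b.$$
As $d\ge3$, all $w_a$ are equal, and so $w_a=1/d$. It follows that $\lambda n=d^2$, which means $\kappa=(d-1)/d^2$.

Put $z_a(j)=\sqrt d\,u_a^*\psi_j$, and let $\mathbb E$ denote the mean over $j$. For $a\ne b$ and arbitrary $e,f$,
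$$0=B(E_{ba},E_{ef})=\delta_{ae}\delta_{bf}-\mathbb E\big[z_a\bar z_b\,\overline{z_e\bar z_f}\,\big].$$
Taking $e=f$ gives $\mathbb E[z_a\bar z_b]=0$, so $F=(n/d)I$. Together with the cases $e\ne f$, this shows that the $n$ functions $1$ and $z_a\bar z_b$ $(a\neq b)$ are orthonormal. ∎

## 4. Completion to a SIC

In this section $\kappa=1/(d+1)$, so $\lambda=(d+1)/d$. By (7), the $n$ matrices $P_i-\kappa I$ lie in $\mathcal R$. They are linearly independent, because $\operatorname{tr}((P_i-\kappa I)P_j)=(1-\kappa)\delta_{ij}$. By (8), they span $\mathcal R$, and $W$ is positive definite of dimension $k$. In particular, $B=0$ for a SIC.

Assume now that $k\ge1$. The orthogonal complement of $\mathcal R$ for the trace inner product is the $k$-dimensional space
$$\mathcal C=\{C\in\mathcal H:\operatorname{tr}(CP_i)=\kappa\operatorname{tr}C\text{ for all }i\}.$$
The points that can be added to our equilateral set correspond exactly to the rank-one projections in $\mathcal C$.

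Put $N=dI-F$. By (6), $B(I,Y)=\lambda\operatorname{tr}(NY)$, so $N\in\mathcal C$. Also
$$\operatorname{tr}N=k,\qquad \operatorname{tr}N^2=d^3-2dn+n+\frac{n(n-1)}{d+1}=\frac{k(k+d)}{d+1}.$$

Let $K=\{y:\beta(x,y)=0\text{ for all }x\}$, let $V=K^\perp$, and put $r=\dim V$. If $y\in K$ and $C\in\mathcal C$, then $x^*Cy=\operatorname{tr}(Cyx^*)=0$ for all $x$. So every element of $\mathcal C$ vanishes on $K$, and in particular $\operatorname{rank}N\le r$.

By (F3),
$$\beta(x,y)\cdot\overline{\beta(x,y)}=\beta(x,x)\cdot\beta(y,y).$$
Since $W$ is positive definite, $\beta(y,y)=0$ implies $y\in K$. Thus the restriction of $\beta$ to $V$ satisfies (F1)–(F3). Lemma 5 and the Cauchy–Schwarz inequality give
$$k\ \ge\ r\ \ge\ \operatorname{rank}N\ \ge\ \frac{(\operatorname{tr}N)^2}{\operatorname{tr}N^2}=\frac{k(d+1)}{k+d}.\tag{11}$$

**Lemma 6.** *If $r=k$, there are exactly $k$ points that can individually be added to the set.*

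*Proof.* By Lemma 5, there is a basis $u_1,\dots,u_k$ of $V$, consisting of unit vectors, such that (10) holds for $X=yx^*$ with $x,y\in V$. Both sides of (10) vanish if $x$ or $y$ lies in $K$, so (10) holds for all $X$.

Hence the projections $u_au_a^*$ are orthogonal to $\mathcal R$, and they form a basis of $\mathcal C$. Since the $u_a$ are independent, the rank of $\sum_ac_au_au_a^*$ is the number of nonzero $c_a$. So $\mathcal C$ contains no other rank-one projection. ∎

### Proof of Theorem 3

We use induction on $k$, the case $k=0$ being trivial. For $k\geq 1$, the right side of (11) exceeds $k-1$ exactly when $(k-1)^2<d+1$. So $r=k$.

By Lemma 6 we can add a point, and by induction the enlarged set lies in a SIC. Any SIC containing the original set has $k$ further points, and these must be the $k$ points of Lemma 6. This proves uniqueness. ∎

In the plane we can go one step further.

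**Proposition 7.** *Every equilateral set of six points in $\mathbb{CP}^2$ with overlap $1/4$ lies in a SIC.*

*Proof.* By Theorem 3 it suffices to add one point. Here $d=k=3$, so (11) gives $r\in\{2,3\}$. If $r=3$, apply Lemma 6.

If $r=2$, equality holds in the Cauchy–Schwarz step of (11), so $N$ is $3/2$ times the projection onto $V$. Choose $C\in\mathcal C$ that is not a multiple of $N$. It vanishes on $K$ and has two distinct eigenvalues on $V$. Hence a real linear combination of $C$ and $N$ is a rank-one projection. ∎

## 5. Nine points in the plane

To keep Theorem 1 independent of machine computation, we give a short proof of the classification in [4, 8]. The closure under entrywise squaring used below is due to Appleby, Bengtsson, Flammia and Goyeneche [1, Corollary 5]. Step 4 is [4, Lemma 7.2].

**Proposition 8.** *Every SIC in $\mathbb{CP}^2$ is congruent to a midpoint solution.*

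*Proof.* **Step 1: squaring.** Let $G_{ij}=\psi_i^*\psi_j$, and let $\circ$ denote the entrywise product. We have $B=0$. By (6), $F=3I$, so $G^2=3G$. By (9) with $x=z=\psi_i$ and $y=w=\psi_l$, we get $(G\circ G)^2=\frac32\,G\circ G$.

Call a Hermitian $9\times9$ matrix $H$ *admissible* if its entries have modulus one, its diagonal entries are $1$, and $H^2=9I$. Then $H=3I-2G$ is admissible, and so is $H\circ H=4\,G\circ G-3I$.

Conversely, any admissible $H$ has eigenvalues $3$ and $-3$ with multiplicities $6$ and $3$. So $(3I-H)/2$ is the Gram matrix of a SIC in $\mathbb C^3$. Admissibility is therefore preserved by entrywise squaring, and the entrywise fourth power of $H$ is admissible too.

**Step 2: triple products.** Put $t_{ijl}=H_{ij}H_{jl}H_{li}$, and fix $i\ne j$. By Step 1,
$$\sum_{l=1}^9t_{ijl}^{\,s}=0\qquad(s=1,2,4).$$
By Newton's identities, the elementary symmetric functions of these nine numbers satisfy $e_1=e_2=e_4=0$. The numbers have modulus one, so $e_{9-s}=e_9\bar e_s$, and hence $e_5=e_7=e_8=0$.

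Thus $\prod_l(T-t_{ijl})$ is a polynomial in $T^3$. Since $t_{iji}=t_{ijj}=1$, its roots are
$$1,\omega,\omega^2,\quad 1,\omega,\omega^2,\quad \alpha,\alpha\omega,\alpha\omega^2\qquad(\omega=e^{2\pi i/3})$$
for some $\alpha$ depending on $i$ and $j$.

**Step 3: some three points are collinear.** For distinct $i,j,l$, the Gram determinant of $\psi_i,\psi_j,\psi_l$ is $(1-\operatorname{Re}t_{ijl})/4$. Suppose that no three points are collinear. Then the root $1$ occurs exactly twice in Step 2, so $\alpha^3\ne1$. Therefore:

> $(*)$ For each $i\ne j$, exactly three indices $l$ have $t_{ijl}^3\ne1$, and $t_{ijl}^3$ is the same for all three.

Rephase the vectors so that $H_{1j}=1$ for all $j$. Then $t_{1jl}=H_{jl}$. Join $j,l\in\{2,\dots,9\}$ by an edge if $H_{jl}^3\ne1$. By $(*)$, this graph is $3$-regular, and $H_{jl}^3$ takes a single value $b_j$ as $l$ runs over the neighbours of $j$.

Let $j\ne l$ be nonadjacent vertices with $s$ common neighbours. Then $t_{jlm}^3=H_{lm}^3\overline{H_{jm}^3}$. This differs from $1$ for the $6-2s$ vertices $m$ adjacent to exactly one of $j,l$. It equals $b_l\bar b_j$ for the $s$ common neighbours, and it equals $1$ for all other indices $m$.

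By $(*)$, either $6-2s=3$ or $6-s=3$, so $s=3$. Hence each neighbour of $j$ is adjacent to all four non-neighbours of $j$. This contradicts $3$-regularity.

**Step 4: conclusion.** In $\mathbb{CP}^1=S^2$, three points with overlap $1/4$ are at mutual angles $2\pi/3$, so they are equally spaced on a great circle. We may therefore take the collinear triple to be $[0,1,\omega^s]$, $s=0,1,2$.

A unit vector $z$ representing any other point of the SIC satisfies $|z_2+\omega^{-s}z_3|^2=1/2$ for all $s$. So $|z_2|^2+|z_3|^2=1/2$ and $z_2\bar z_3=0$, which means $[z]\in C_2\cup C_3$. Each circle holds at most three points of the SIC. So each holds exactly three, and they are equally spaced. ∎

## 6. The exceptional sets for $d=3$ and $d=4$

**Proposition 9.** *For $d=3$, a set as in Theorem 2 is congruent to $\Sigma_7$. For $d=4$, it is congruent to $\Sigma_{13}$.*

*Proof.* After a diagonal unitary change of coordinates, we may assume that the set contains $[1,\dots,1]$. For multisets $A,A'$ of indices of equal size, write
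$$z_{A|A'}=\prod_{a\in A}z_a\prod_{a\in A'}\bar z_a,\qquad \mu(A|A')=\mathbb E\,z_{A|A'}.$$
Then $|\mu(A|A')|\le1$. If equality holds, $z_{A|A'}$ is constant, and by our normalization it is identically $1$. The orthonormality in Theorem 2 says that $\mu(A|A')=0$ whenever $A\ne A'$ and $|A|=|A'|\le2$.

Let $A,A'$ be disjoint and of size two, and expand $z_{A|A'}$ in the orthonormal basis of Theorem 2. The constant coefficient is zero. The coefficient of $z_f\bar z_e$ is $\mu(Ae|A'f)$. If $e\in A'$ or $f\in A$, cancelling an index shows that this coefficient vanishes. So
$$z_{A|A'}=\sum_{e\notin A',\ f\notin A,\ e\ne f}\mu(Ae|A'f)\,z_f\bar z_e.\tag{12}$$
We apply Parseval's identity to these expansions.

**The case $d=3$.** The functions $z_{11|23}$ and $z_{12|33}$ have norm one and inner product $\mu(13|22)=0$. By (12),
$$|\mu(111|223)|^2+|\mu(111|233)|^2=1=|\mu(112|333)|^2+|\mu(122|333)|^2,$$
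$$\mu(111|233)\,\overline{\mu(112|333)}=0.$$
So $\mu(111|223)$ or $\mu(122|333)$ has modulus one. After relabelling the coordinates, $z_2^3=z_1^2z_3$, and every point has the form $[1,t,t^3]$.

The functions $t^{-3},\dots,t^3$ are orthonormal, so the first six power sums of the seven values of $t$ vanish. One of these values is $1$, so they are the seventh roots of unity.

**The case $d=4$.** For an ordering $abce$ of $1234$, put
$$x_{abce}=|\mu(aab|cee)|^2=x_{ecba}\in[0,1],\qquad y_a=|\mu(aaa|bce)|^2.$$
Each identity below remains true under any permutation of the four indices.

The norm of $z_{12|34}$ gives
$$x_{1234}+x_{1243}+x_{2134}+x_{2143}=1.\tag{13}$$

The inner product of $z_{12|34}$ and $z_{13|24}$ is $\mu(22|33)=0$. Their expansions share only the term $(e,f)=(1,4)$, so
$$x_{1234}\,x_{1324}=0.\tag{14}$$

The inner product of $z_{12|34}$ and $z_{33|14}$ is $\mu(112|333)$. Their expansions share only the term $(2,4)$, so
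$$|\mu(112|333)|^2=x_{2134}\,x_{3214}.\tag{15}$$

The norm of $z_{11|34}$ gives
$$y_1+|\mu(111|334)|^2+|\mu(111|344)|^2+x_{1243}+x_{1234}=1.$$
By (15), the second and third terms are $x_{2134}x_{1432}$ and $x_{2143}x_{1342}$. Using (13), we obtain
$$y_1=x_{2134}(1-x_{1432})+x_{2143}(1-x_{1342}).\tag{16}$$

Finally, the inner product of $z_{12|34}$ and $z_{11|23}$ is $\mu(22|14)=0$. Their expansions share only the terms $(1,3)$ and $(1,4)$, so $x_{1234}y_1=x_{1243}|\mu(111|233)|^2$. By (15), the last factor is $x_{2314}x_{1234}$. Thus
$$x_{1234}\ne0\ \Longrightarrow\ y_1=x_{1243}\,x_{2314}.\tag{17}$$

*Some $x_{abce}$ equals $1$.* By (13) we may assume that $x_{1234}\ne0$. There are three cases.

* If $x_{2134}\ne0$, then $x_{2314}=0$ by (14). So $y_1=0$ by (17), and $x_{1432}=1$ by (16).
* If $x_{1243}\ne0$, the relabelling $1\leftrightarrow4$, $2\leftrightarrow3$ reduces us to the first case.
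* If $x_{2134}=x_{1243}=0$, then $y_1=0$ by (17). By (16), either $x_{1342}=1$ or $x_{2143}=0$. In the latter case $x_{1234}=1$ by (13).

*One relation forces others.* Suppose that $x_{1234}=1$. Then $x_{1243}=x_{1324}=y_1=0$, by (13), (14) and (17). Interchanging $2$ and $3$ in (16) and in (13) gives
$$x_{3124}(1-x_{1423})+x_{3142}=0,\qquad x_{1342}+x_{3124}+x_{3142}=1.$$
Hence $x_{1342}=1$ or $x_{1423}=1$. In general,
$$x_{abce}=1\ \Longrightarrow\ x_{aceb}=1\ \text{ or }\ x_{aebc}=1.\tag{18}$$

The pairs $(1234,1342)$ and $(1423,1234)$ both have the form $(abce,aceb)$. So after relabelling we may assume that $x_{1234}=x_{1342}=1$. Applying (18) to $x_{2431}=x_{1342}$ gives $x_{2314}=1$ or $x_{2143}=1$, and (13) excludes the latter.

Every point therefore satisfies
$$z_1^2z_2=z_3z_4^2,\qquad z_1^2z_3=z_4z_2^2,\qquad z_2^2z_3=z_1z_4^2.$$
Scale so that $z_3=1$, and put $t=z_4$. The last two equations give $z_1=t^3$. The first then gives $z_2=t^{-4}$, and the third gives $t^{13}=1$. So the thirteen points are $[t^3,t^9,1,t]$ with $t^{13}=1$. ∎

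## 7. Proofs of Theorems 1 and 4

**Classification.** Theorem 1(b) follows from Theorem 3 and Propositions 7 and 8. For Theorem 1(a), use part (b) if the overlap is $1/4$, and use Theorem 2 and Proposition 9 otherwise.

For Theorem 4, suppose first that the overlap is $1/5$. Then Theorem 3 applies, since $k\le3<1+\sqrt5$. For any other overlap, use Theorem 2 and Proposition 9. An ETF of $13$ vectors in $\mathbb C^4$ has overlap $3/16$, so it is congruent to $\Sigma_{13}$.

**Theorem 1(a) fails for six points.** Let $1/5\le\kappa\le1/4$. Choose $a,b>0$ and $\theta$ with
$$a^2+b^2=1,\qquad a^2b^2=\kappa,\qquad \sin^2\theta=\frac{1-\kappa}{4\kappa}.$$
Take the pair of vectors $(0,a,be^{\pm i\theta})$ and its two cyclic shifts. Vectors in different pairs have overlap $a^2b^2=\kappa$. Vectors in the same pair have overlap $1-4a^2b^2\sin^2\theta=\kappa$. For $\kappa\notin\{2/9,1/4\}$, these six points lie in no SIC and in no copy of $\Sigma_7$.

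**Theorem 1(b) fails for five points.** Put $a=\frac12\big(1-\sqrt{2/5}\big)$, so that $a(1-a)=3/20$. Since $(1-a)^2>3/5$, there are $b,c>0$ with $b+c=1-a$ and $bc=3/20$. With $\zeta=e^{2\pi i/5}$, set
$$\psi_j=\big(\sqrt a,\ \sqrt b\,\zeta^j,\ \sqrt c\,\zeta^{-j}\big),\qquad j\in\mathbb Z/5.$$
These are unit vectors, and for $j\ne0$,
$$|\psi_l^*\psi_{l+j}|^2=a^2+b^2+c^2+\tfrac3{20}\big(\zeta^j+\zeta^{-j}+\zeta^{2j}+\zeta^{-2j}\big)=\tfrac25-\tfrac3{20}=\tfrac14.$$

By the Vandermonde formula, the Gram determinant of three of these vectors is $abc$ times the product of the squared side lengths of the corresponding triangle in the regular pentagon $\{\zeta^j\}$. So it takes two distinct nonzero values, each on five of the ten triples.

Now consider five points of a midpoint solution with no three collinear. They are distributed as $2,2,1$ among the three circles. Six of their triples contain two points of one circle, and each such triple has Gram determinant $\frac34\cdot\frac12=\frac38$. In our example no value occurs six times. By Proposition 8, the five points $[\psi_j]$ lie in no SIC. ∎
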